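\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\di}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ca}{card}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem*{problem}{Problem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Hebey--Vaugon conjecture with the standard test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
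\maketitle

\section*{Notations}

\begin{tabular}{l}
$(M,g)$ a smooth compact connected Riemannian manifold without boundary, $n=\dim M\geq3$\\
$G$ a subgroup of the isometry group $I(M,g)$, and $O_G(P)$ the orbit of $P$\\
$[g]^G$ the set of smooth $G$-invariant metrics conformal to $g$\\
$S_n$ the round unit sphere, $\omega_n$ its volume, and $S=S_{n-1}\subset\R^n$\\
$N=\frac{2n}{n-2}$, \quad $c=\frac{n-2}{4(n-1)}$, \quad $\Lambda=\frac14n(n-2)\omega_n^{2/n}$\\
$R_g$ the scalar curvature, $\Delta_g=-\nabla^i\nabla_i$, and $L_g=\Delta_g+cR_g$\\
$\omega(P)\in\{0,1,\dots,+\infty\}$ the order of vanishing of the Weyl tensor at $P$\\
$E_\Omega(\varphi,\psi)=\int_\Omega(\langle\nabla\varphi,\nabla\psi\rangle_g+cR_g\varphi\psi)\,\di v_g$,
 \quad $E_\Omega(\varphi)=E_\Omega(\varphi,\varphi)$\\
$I_g(\varphi)=E_M(\varphi)/\|\varphi\|_N^2$ the Yamabe functional\\
$r=|x|$, $\xi=x/r$, $B_\rho=\{r<\rho\}$ in a chart; a prime denotes $\di/\di r$\\
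$O_j(r^s)$ a quantity whose derivatives of order $i$ are $O(r^{s-i})$ for $0\leq i\leq j$
\end{tabular}

\medskip\noindent
Repeated Latin indices are summed. Integrals over coordinate balls and spheres use the
Euclidean measures.

\section*{Introduction}

The equivariant Yamabe problem, in the variational form given to it by E.~Hebey and
M.~Vaugon \cite{HV}, asks the following.

\begin{problem}
Does $J(g')=\bigl(\int_M\di v_{g'}\bigr)^{-\frac{n-2}{n}}\int_MR_{g'}\,\di v_{g'}$ attain its
infimum on $[g]^G$?
\end{problem}

They showed that a positive answer follows from a strict inequality. For trivial $G$ it is the
inequality of T.~Aubin \cite{Aub} and R.~Schoen \cite{Sch}.

\begin{conjecture}[Hebey--Vaugon]
Assume that $G$ fixes no point, or that $(M,g)$ is not conformally diffeomorphic to $S_n$. Then
\[
\inf_{[g]^G}J<n(n-1)\,\omega_n^{2/n}\Bigl(\inf_{Q\in M}\Ca O_G(Q)\Bigr)^{2/n}.
\]
\end{conjecture}

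Let $P$ have a finite orbit of least cardinality. Hebey and Vaugon settled the case
$\omega(P)\leq2$ and, using the positive mass theorem, the case $\omega(P)>(n-6)/2$. Building on
this, F.~Madani obtained the main theorem of his thesis.

\begin{known}[{Madani \cite[Th\'eor\`eme 5.1]{Thesis}, \cite{Mad1}}]\label{thesis}
The conjecture holds if $\omega(P)\leq15$, or if the scalar curvature, in conformal normal
coordinates at $P$, vanishes to order at least $\omega(P)+1$. In particular it holds for
$n\leq37$.
\end{known}

Madani later removed the bound on $\omega(P)$ in \cite{Mad2}. Both arguments work in conformal
normal coordinates and add a correction term to Aubin's test function. They rely on a
decomposition of the metric along spherical harmonics, and on a theorem of Aubin \cite{Aub2} about
the sign of the mean of $R_g$ on small spheres. A complete proof of that theorem is the long
curvature computation of \cite{Mad3}.

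The purpose of this paper is a short proof that needs none of these tools. Since
$J(\varphi^{4/(n-2)}g)=I_g(\varphi)/c$, the number
\[
\mu_G(g)=c\inf_{[g]^G}J
\]
is the infimum of $I_g$ over smooth positive $G$-invariant functions, and it depends only on
$[g]^G$. We prove the following.

\begin{maintheorem}
Let $P\in M$ have a finite orbit, of cardinality $m$. Assume that $m\geq2$ or that $(M,g)$ is not
conformally diffeomorphic to $S_n$. Then
\begin{equation}\label{goal}\tag{$*$}
\mu_G(g)<\Lambda\,m^{2/n}.
\end{equation}
\end{maintheorem}

\begin{corollary}
The Hebey--Vaugon conjecture holds in every dimension. In particular, Theorem~\ref{thesis} holds.
\end{corollary}

As in \cite{HV,Thesis,Mad2}, the positive mass theorem is an input when $\omega(P)>(n-6)/2$, and
it is not used otherwise. We use no result of those works.

The idea is to change the coordinates and leave the test function alone. We choose a chart and a
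conformal factor so that $g=\exp h$ with $\tr h=0$, and so that each Taylor term of $h$, up to
degree $n$, is orthogonal in $L^2(S)$ to the terms that a change of chart can produce
(Section~\ref{sec:metric}). This is finite-dimensional linear algebra, and it respects symmetries.
In such a chart we use Aubin's radial function
\[
u_\e=\Bigl(\frac{\e}{\e^2+r^2}\Bigr)^{\frac{n-2}{2}}
\]
with no correction near $P$. Its energy is given by an exact formula with no interior term linear
in $h$ (Section~\ref{sec:test}). The quadratic term is negative by two Poincar\'e inequalities on
$S$ (Section~\ref{sec:sphere}). This proves \eqref{goal} when $h$ has a nonzero term of degree at
most $(n-2)/2$ (Section~\ref{sec:aubin}). Otherwise the same formula produces the mass
(Sections~\ref{sec:green} and~\ref{sec:proof}).

The closest earlier method is that of S.~Brendle \cite{Bre}, for trivial $G$. From it we take the
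form $g=\exp h$, the distinction of cases at degree $(n-2)/2$, the use of the identity
\eqref{hess}, and the idea of projecting $h$ away from the image of the conformal Killing
operator. In \cite{Bre} the projection is carried out in conformal normal coordinates, by solving
a weighted elliptic system on $\R^n$. It produces a correction term for $u_\e$, which then has to
be estimated. What is new here, to our knowledge, is the choice of chart in
Proposition~\ref{chart} together with the inequality of Theorem~\ref{key}, which makes the
correction unnecessary. Gluing $u_\e$ to a Green function is due to Schoen \cite{Sch}. The use of
inverted coordinates, and the normalization of a metric one degree at a time, follow J.~M.~Lee and
T.~Parker \cite{LP}.

\section{Choice of the metric}\label{sec:metric}

Let $\mathcal V_s$ be the space of vector fields on $\R^n$ whose components are homogeneous
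polynomials of degree $s$. Let $\mathcal P_d$ be the space of trace-free symmetric matrices whose
entries are homogeneous polynomials of degree $d$. Both carry the scalar product of $L^2(S)$. The
conformal Killing operator
\[
(\mathcal KV)_{ij}=\partial_iV_j+\partial_jV_i-\tfrac2n(\dv V)\,\delta_{ij}
\]
maps $\mathcal V_{d+1}$ to $\mathcal P_d$ and commutes with the action of the orthogonal group.

\begin{definition}
A tensor $T\in\mathcal P_d$ is \emph{reduced} if it is orthogonal to $\mathcal K\mathcal V_{d+1}$,
that is, if
\[
\int_ST_{ij}\,\partial_iV_j=0\qquad\text{for all }V\in\mathcal V_{d+1}.
\]
\end{definition}

Fix $P$ as in the Main Theorem, and let $H\subset G$ be its stabilizer.

\begin{proposition}\label{chart}
There are a chart centered at $P$, in which $H$ acts by orthogonal linear maps, and a metric in
$[g]^G$ whose matrix near $P$ is $\exp h$, where
\begin{equation}\label{normal}
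\tr h=0,\qquad h=T_2+\dots+T_n+O(r^{n+1}),\qquad T_d\in\mathcal P_d\text{ reduced}.
\end{equation}
\end{proposition}

\begin{proof}
Consider charts centered at $P$ in which $H$ acts by orthogonal linear maps and
$g_{ij}=\delta_{ij}+O(r^2)$. Geodesic normal coordinates are an example. In such a chart let $h$
be the trace-free part of the matrix $\log(g_{ij})$. Then $h$ is $H$-invariant, $h=O(r^2)$, and
$\exp h=(\det g)^{-1/n}g$.

Let $2\leq d\leq n$, and suppose that the Taylor terms of $h$ of degree less than $d$ are reduced.
The term of degree $d$ can be written in exactly one way as $T_d+\mathcal KV$, with $T_d$ reduced
and $V\in\mathcal V_{d+1}$ orthogonal to $\ker\mathcal K$. By uniqueness, $V$ is $H$-equivariant.
Compose the parametrization with the local diffeomorphism $x\mapsto x-V(x)$. In the new chart $H$
acts by the same linear maps, and $g_{ij}$ has changed by
\[
-\partial_iV_j-\partial_jV_i+O(r^{d+1}).
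\]
Hence $h$ has changed by $-\mathcal KV+O(r^{d+1})$. Its terms of lower degree are the same, and
its term of degree $d$ is now $T_d$. Doing this for $d=2,\dots,n$ gives \eqref{normal}.

A small coordinate ball is $H$-invariant, so its images under $G$ are $m$ disjoint neighborhoods
of the points of $O_G(P)$. Multiply the $H$-invariant function $\log\det g$ by a radial cut-off
equal to $1$ near $P$, transport it to these neighborhoods by $G$, and extend it by zero. This
gives a smooth $G$-invariant function $v$, and $e^{-v/n}g$ is the required metric.
\end{proof}

From now on $g$ is this metric and $x$ is this chart. In particular $\det g=1$ near $P$. As in the
proof, an $H$-invariant function defined near $P$ is transported by $G$ to the other points of the
orbit, without change of notation.

\section{Computations on the sphere}\label{sec:sphere}

In this section $T\in\mathcal P_d$ is reduced and $d\geq2$. We set
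\[
q=n+2d,\qquad (\dv T)_j=\partial_iT_{ij},\qquad w=Tx,\qquad f=x\cdot Tx,\qquad Z=w-fx.
\]
On $S$, the vector $Z$ is the tangential part of $w$. The divergence theorem on the unit ball
gives
\begin{equation}\label{div}
\int_S\dv Y=(n+s-1)\int_SY\cdot x\qquad\text{for }Y\in\mathcal V_s.
\end{equation}

\begin{lemma}\label{reduced}
The following identities hold:
\begin{enumerate}
\item[(i)] $\dv T=qw$ on $S$;
\item[(ii)] $\int_Sx_kT_{ij}\,\partial_iT_{jk}=-\int_S|T|^2$;
\item[(iii)] $\int_Sf=0$, \ $\int_Sfx=0$ \ and \ $\int_SZ=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V\in\mathcal V_s$, formula \eqref{div} applied to $Y=TV$ reads
\begin{equation}\label{parts}
\int_ST_{ij}\,\partial_iV_j=\int_S\bigl[(n+d+s-1)w-\dv T\bigr]\cdot V.
\end{equation}
The left side vanishes when $s=d+1$. The choice $V=qw-r^2\dv T$ gives (i). The choice $V=w$ gives
(ii), because $\partial_iw_j=T_{ij}+x_k\partial_iT_{jk}$.

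By (i), the right side of \eqref{parts} equals $(s-d-1)\int_Sw\cdot V$. The left side vanishes
whenever $\mathcal KV=0$. This is the case for $V=v$, $V=x$ and $V=2(v\cdot x)x-r^2v$, where $v$
is any constant vector. These fields have degree $s\leq2<d+1$. We obtain in turn $\int_Sw=0$,
$\int_Sf=0$ and $\int_Sfx=0$, and (iii) follows.
\end{proof}

\begin{theorem}\label{key}
With $|\partial T|^2=\partial_kT_{ij}\,\partial_kT_{ij}$, we have
\[
\mathcal Q(T):=\int_S\Bigl(2\,\partial_kT_{ij}\,\partial_iT_{jk}-|\partial T|^2
+2(q-2)|T|^2\Bigr)\leq-d^2\int_S|T|^2.
\]
\end{theorem}

\begin{proof}
The field $Y_k=T_{ij}\partial_iT_{jk}-T_{jk}(\dv T)_j$ has degree $2d-1$, and its divergence is
$\partial_kT_{ij}\partial_iT_{jk}-|\dv T|^2$. By \eqref{div} and Lemma~\ref{reduced} (i), (ii),
\[
\int_S\bigl(\partial_kT_{ij}\,\partial_iT_{jk}-q^2|w|^2\bigr)
=-(q-2)\int_S\bigl(|T|^2+q|w|^2\bigr).
\]
Therefore
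\begin{equation}\label{Q1}
-\mathcal Q(T)=\int_S\bigl(|\partial T|^2-4q|w|^2\bigr).
\end{equation}

We now complete a square. On $S$, put
\[
A_{kij}=x_iT_{jk}+x_jT_{ik}-\delta_{ik}w_j-\delta_{jk}w_i,\qquad
D_{kij}=\partial_kT_{ij}+A_{kij}.
\]
(The tensor $D$ is the covariant derivative of $T$ for the cylindrical metric $r^{-2}\di x^2$, but
we only need the formula.) Since $\tr T=0$,
\[
|A|^2=2|T|^2+2n|w|^2,\qquad
A_{kij}\,\partial_kT_{ij}=2x_iT_{jk}\,\partial_kT_{ij}-2w\cdot\dv T.
\]
By Lemma~\ref{reduced} (i), (ii), the second expression has integral $-2\int_S(|T|^2+q|w|^2)$.
Expanding $|D|^2$ turns \eqref{Q1} into
\begin{equation}\label{Q2}
-\mathcal Q(T)=\int_S\bigl(|D|^2+2|T|^2-2n|w|^2\bigr).
\end{equation}

Let $x\in S$, and let $e,\tilde e$ be tangent to $S$ at $x$. The definitions and Euler's identity
give
\begin{align*}
D(x,\cdot,\cdot)&=d\cdot T,\\
D(e,x,x)&=(\partial_eT)(x,x)+2w\cdot e=\partial_ef,\\
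D(e,x,\tilde e)=D(e,\tilde e,x)&=(\partial_eT)(x,\tilde e)+T(e,\tilde e)-f\,e\cdot\tilde e
=\tilde e\cdot\partial_eZ.
\end{align*}
Moreover $x\cdot\partial_eZ=-Z\cdot e$, since $x\cdot Z=0$ on $S$. Write $\nabla$ for the gradient
of functions on $S$, and $|\nabla Z|^2=\sum_i|\nabla Z_i|^2$. Keeping only the above components of
$D$ in an orthonormal basis that contains $x$, we get
\[
|D|^2\geq d^2|T|^2+|\nabla f|^2+2\bigl(|\nabla Z|^2-|Z|^2\bigr).
\]
We also have $|T|^2\geq2|Z|^2$ and $|w|^2=f^2+|Z|^2$. So \eqref{Q2} yields
\[
-\mathcal Q(T)\geq d^2\int_S|T|^2+\int_S\bigl(|\nabla f|^2-2nf^2\bigr)
+2\int_S\bigl(|\nabla Z|^2-(n-1)|Z|^2\bigr).
\]
The three smallest eigenvalues of the Laplacian of $S$ are $0$, $n-1$ and $2n$. The first two
eigenspaces consist of the constants and of the linear functions. By Lemma~\ref{reduced} (iii),
$f$ is orthogonal to both, and each $Z_i$ is orthogonal to the first. The last two integrals are
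therefore nonnegative.
\end{proof}

\section{The test function}\label{sec:test}

Let $\Gamma^k_{ij}$ be the Christoffel symbols of $g$, and set
\[
a_{ij}=g^{ij}-\delta_{ij},\qquad \Theta=g^{ij}\,\Gamma^k_{il}\Gamma^l_{jk}.
\]
Since $\det g=1$, we have $\Gamma^k_{ik}=0$, so $R_g=g^{ij}\partial_k\Gamma^k_{ij}-\Theta$. The
identity $\partial_kg^{ij}=-\Gamma^i_{kl}g^{lj}-\Gamma^j_{kl}g^{il}$ gives
$g^{ij}\Gamma^k_{ij}=-\partial_ig^{ik}$ and $\Gamma^k_{ij}\partial_kg^{ij}=-2\Theta$. We recover
the classical formula
\begin{equation}\label{scal}
R_g=-\partial_i\partial_ja_{ij}+\Theta.
\end{equation}

\begin{lemma}\label{energy}
For small $\rho>0$ and all $\e>0$,
\[
E_{B_\rho}(u_\e)\leq\Lambda\|u_\e\|^2_{L^N(B_\rho)}+cX_\e(\rho)+b_\e(\rho),
\]
where
\begin{align*}
X_\e(\rho)&=\int_{B_\rho}\Bigl(\Theta\,u_\e^2-\frac{(u_\e^2)'}{r}\,\tr a\Bigr),\\
b_\e(\rho)&=\int_{\partial B_\rho}\Bigl(u_\e u_\e'+c\,(u_\e^2)'\,a_{ij}\xi_i\xi_j
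-c\,u_\e^2\,\xi_i\partial_ja_{ij}\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
Write $u=u_\e$. Differentiating $u^2=\e^{n-2}(\e^2+r^2)^{2-n}$ twice, we find
\begin{equation}\label{hess}
\partial_iu\,\partial_ju-c\,\partial_i\partial_j(u^2)=-c\,\frac{(u^2)'}{r}\,\delta_{ij}.
\end{equation}
Insert \eqref{scal} in $E_{B_\rho}(u)$, integrate the term $u^2\partial_i\partial_ja_{ij}$ by
parts twice, and use \eqref{hess}. Integrate $\partial_iu\,\partial_iu$ by parts once, and use
$-\partial_i\partial_iu=n(n-2)u^{N-1}$. The result is the identity
\[
E_{B_\rho}(u)=n(n-2)\int_{B_\rho}u^N+cX_\e(\rho)+b_\e(\rho).
\]
By stereographic projection, $\int_{\R^n}u^N=2^{-n}\omega_n$. Hence
$n(n-2)\bigl(\int_{B_\rho}u^N\bigr)^{2/n}\leq\Lambda$, and the lemma follows because
$1=\frac2n+\frac2N$.
\end{proof}

For fixed $\rho$, the quantity $\e^{2-n}b_\e(\rho)$ tends, as $\e\to0$, to
\begin{equation}\label{b}
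b(\rho)=-(n-2)\omega_{n-1}\rho^{2-n}
-c\rho^{2-n}\int_S\bigl(2(n-2)\,a_{ij}\xi_i\xi_j+\rho\,\xi_i\partial_ja_{ij}\bigr)\big|_{x=\rho\xi}.
\end{equation}
Let $\Omega_\rho$ be the complement in $M$ of the $m$ images of $B_\rho$ under $G$.

\begin{proposition}\label{criterion}
Let $\rho>0$ be small. Let $\psi$ be a smooth positive $G$-invariant function on $\Omega_\rho$,
equal to $\rho^{2-n}$ on $\partial\Omega_\rho$. Then \eqref{goal} holds provided that
\begin{equation}\label{crit}
c\limsup_{\e\to0}\e^{2-n}X_\e(\rho)+b(\rho)+\frac1mE_{\Omega_\rho}(\psi)<0.
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
\varphi_\e=\begin{cases}
u_\e&\text{on }B_\rho\text{ and its images},\\
\rho^{n-2}u_\e(\rho)\,\psi&\text{on }\Omega_\rho.
\end{cases}
\]
This function is positive, Lipschitz and $G$-invariant, and
$\|\varphi_\e\|_N^2\geq m^{1-2/n}\|u_\e\|_{L^N(B_\rho)}^2$. By Lemma~\ref{energy},
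\[
E_M(\varphi_\e)-\Lambda m^{2/n}\|\varphi_\e\|_N^2
\leq m\bigl(cX_\e(\rho)+b_\e(\rho)\bigr)+\rho^{2n-4}u_\e(\rho)^2E_{\Omega_\rho}(\psi).
\]
Since $\e^{2-n}\rho^{2n-4}u_\e(\rho)^2\to1$, condition \eqref{crit} makes the right side negative
for small $\e$. Thus $I_g(\varphi_\e)<\Lambda m^{2/n}$. The functions $e^{-t\Delta_g}\varphi_\e$
are smooth, positive and $G$-invariant, and they converge to $\varphi_\e$ in the Sobolev space
$H_1(M)$ as $t\to0$. Hence $\mu_G(g)\leq I_g(\varphi_\e)$.
\end{proof}

\section{An extension of Aubin's theorem}\label{sec:aubin}

\begin{theorem}\label{local}
If $T_d\neq0$ in \eqref{normal} for some $d\leq(n-2)/2$, then \eqref{goal} holds.
\end{theorem}

\begin{proof}
Take the least such $d$. Put $T=T_d$ and $p=n+2d-2$. Since $g^{-1}=\exp(-h)$ and $\tr h=0$,
\[
\tr a=\tfrac12|T|^2+O(r^{2d+1}).
\]
Also $\Gamma^k_{il}=\frac12(\partial_iT_{kl}+\partial_lT_{ik}-\partial_kT_{il})+O(r^d)$. The first
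term is symmetric in $k,l$, and the sum of the other two is antisymmetric. Hence
\begin{align*}
4\Theta&=|\partial T|^2-\sum_{i,k,l}(\partial_lT_{ik}-\partial_kT_{il})^2+O(r^{2d-1})\\
&=2\,\partial_kT_{ij}\,\partial_iT_{jk}-|\partial T|^2+O(r^{2d-1}).
\end{align*}
Let $K_\e=\int_0^\rho u_\e^2\,r^{p-1}\di r$. We have $-(u_\e^2)'\geq0$, and an integration by
parts gives $-\int_0^\rho(u_\e^2)'r^p\,\di r\leq pK_\e$. In polar coordinates we therefore obtain
\[
X_\e(\rho)\leq\bigl(\tfrac14\mathcal Q(T)+C\rho\bigr)K_\e,
\]
with $C$ independent of $\e$ and $\rho$. By Theorem~\ref{key}, $\mathcal Q(T)<0$. Fix $\rho$ so
small that the factor in front of $K_\e$ is negative. By monotone convergence,
\[
\lim_{\e\to0}\e^{2-n}K_\e=\int_0^\rho r^{2d+1-n}\,\di r=+\infty,
\]
because $2d\leq n-2$. Thus $\e^{2-n}X_\e(\rho)\to-\infty$, and Proposition~\ref{criterion} applies
with the constant function $\psi=\rho^{2-n}$.
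\end{proof}

\paragraph{Remark.}
If the hypothesis of Theorem~\ref{local} fails, then $h$ vanishes to order at least $(n-1)/2$, so
the curvature vanishes to order at least $(n-5)/2$. The theorem therefore covers every point with
$\omega(P)\leq(n-6)/2$.

\section{The Green function and the positive mass theorem}\label{sec:green}

Throughout this section we assume that $\mu_G(g)>0$ and that $T_d=0$ for all $d\leq(n-2)/2$. We
fix
\[
\tau=\frac{2n-3}{4},\qquad\text{so that}\qquad
\frac{n-2}{2}<\tau<\min\Bigl(\frac{n-1}{2},\,n-2\Bigr)\quad\text{and}\quad 2\tau+2-n=\frac12.
\]
The smooth tensors $h$ and $a$ vanish to order at least $(n-1)/2$, so they are $O_3(r^\tau)$.
Moreover
\begin{equation}\label{small}
a=-h+O_1(r^{n-1}),\qquad \tr a=O(r^{n-1}),\qquad \Theta=O(r^{n-3}).
\end{equation}
By Lemma~\ref{reduced} (i), (iii), both $x\cdot T_dx$ and $x\cdot\dv T_d$ have integral zero on
$S$, for $2\leq d\leq n$. With \eqref{normal} and \eqref{small}, this gives
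\begin{gather}
\alpha(r):=\int_Sh_{ij}(r\xi)\,\xi_i\xi_j=O_1(r^{n+1}),\label{meanh}\\
\int_Sa_{ij}(r\xi)\,\xi_i\xi_j=O(r^{n-1}),\qquad
\int_S\xi_i\,\partial_ja_{ij}(r\xi)=O(r^{n-2}).\label{meana}
\end{gather}

The first eigenvalue of $L_g$ is simple and has a positive eigenfunction. This eigenfunction is
therefore $G$-invariant, and $\mu_G(g)>0$ forces the eigenvalue to be positive. By standard
elliptic theory (see \cite[Chapter 4]{AubBook}, \cite[Section 6]{LP}), for each $Q\in M$ there is
then a unique Green function $F_Q$ with $L_gF_Q=(n-2)\omega_{n-1}\delta_Q$. It is smooth and
positive away from $Q$, and $F_Q\leq C\dist(Q,\cdot)^{2-n}$ with $C$ independent of $Q$.

\begin{lemma}\label{green}
Near $P$ we have $F_P=r^{2-n}(1+\zeta_P)$ with $\zeta_P=O_2(r^\tau)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off supported in the chart and equal to $1$ near $P$. Then
$L_g(\eta r^{2-n})=(n-2)\omega_{n-1}\delta_P+f_0$, where $f_0$ is smooth away from $P$ and, near
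$P$,
\[
f_0=-\partial_i\bigl(a_{ij}\,\partial_jr^{2-n}\bigr)+cR_g\,r^{2-n}=O_1(r^{\tau-n}).
\]
The function $z=F_P-\eta r^{2-n}$ solves $L_gz=-f_0$. Green's representation formula and Giraud's
convolution estimate \cite[Chapter 4]{AubBook}, valid because $0<\tau<n-2$, give
\[
|z(Q)|\leq C\int_M\dist(Q,\cdot)^{2-n}\dist(P,\cdot)^{\tau-n}\,\di v_g
\leq C'\dist(P,Q)^{\tau+2-n}.
\]
Interior Schauder estimates on rescaled annuli then give $z=O_2(r^{\tau+2-n})$.
\end{proof}

We use the positive mass theorem in the following form.

\begin{theorem}[Positive mass theorem]\label{pmt}
Let $(\hat M,\hat g)$ be a smooth complete connected manifold of dimension $n\geq3$ with zero
scalar curvature. Assume that the complement of a compact set is diffeomorphic to the exterior of
a ball in $\R^n$, and that in these coordinates $\hat g_{ij}=\delta_{ij}+O_2(|y|^{-\tau})$ with
$\tau>(n-2)/2$. Then the limit
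\[
\mathcal M=\lim_{s\to\infty}\int_{|y|=s}
\bigl(\partial_i\hat g_{ij}-\partial_j\hat g_{ii}\bigr)\frac{y_j}{|y|}
\]
exists and is nonnegative. It vanishes only if $(\hat M,\hat g)$ is isometric to Euclidean space.
\end{theorem}

This is due to Schoen and Yau \cite{SY1,Sch2} for $n\leq7$, and to Witten \cite{Wit} and Bartnik
\cite{Bar} for spin manifolds. For arbitrary dimension see Schoen--Yau \cite{SY2} and
Brendle--Wang \cite{BW}. The reduction to simpler asymptotics and the equality case are explained
in \cite[Section 10]{LP}. It is the same input as in \cite[Chapter 3]{Thesis}.

Let $F=\sum_{Q\in O_G(P)}F_Q$, which is $G$-invariant by uniqueness of the Green functions. Near
$P$, write
\[
F=r^{2-n}(1+\zeta),\qquad \bar\zeta(r)=\int_S\zeta(r\xi),
\]
and define $\bar\zeta_P$ from $\zeta_P$ in the same way. The function $F-F_P$ is smooth near $P$,
so $\zeta=\zeta_P+r^{n-2}(F-F_P)=O_2(r^\tau)$.

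\begin{proposition}\label{mass}
Under the hypothesis of the Main Theorem, the limit $\kappa=\lim_{r\to0}r^{3-n}\bar\zeta'(r)$
exists and is positive.
\end{proposition}

\begin{proof}
The metric $\hat g=F_P^{4/(n-2)}g$ on $M\setminus\{P\}$ is complete and has zero scalar curvature.
Use the coordinates $y=x/r^2$, and let $\hat h=UhU$, where $U$ is the reflection
$\mathrm{Id}-2\,\xi\otimes\xi$. Since $\partial x/\partial y=r^2U$, the matrix of $\hat g$ is
\[
(1+\zeta_P)^{\frac4{n-2}}\exp\hat h
=\mathrm{Id}+\tfrac4{n-2}\,\zeta_P\,\mathrm{Id}+\hat h+O_2(|y|^{-2\tau}).
\]
Thus Theorem~\ref{pmt} applies. We compute the contribution of each term to the integral over
$\{|y|=s\}$, where $s=1/r$.

The remainder contributes $O(s^{n-2-2\tau})$, which tends to $0$. The tensor $\hat h$ is
trace-free and satisfies $\hat h(\xi,\xi)=h(\xi,\xi)$. By the divergence theorem it contributes
\[
\frac1s\int_{|y|=s}\dv(\hat hy)=\frac1s\,\frac{\di}{\di s}\bigl(s^n\alpha(1/s)\bigr),
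\]
which tends to $0$ by \eqref{meanh}. The term in $\zeta_P$ contributes
\[
-\frac{4(n-1)}{n-2}\,s^{n-1}\frac{\di}{\di s}\,\bar\zeta_P(1/s)=\frac1c\,r^{3-n}\bar\zeta_P'(r).
\]
Hence $r^{3-n}\bar\zeta_P'(r)\to c\mathcal M$, and so
\[
\kappa=c\mathcal M+(n-2)\,\omega_{n-1}\sum_{Q\in O_G(P)\setminus\{P\}}F_Q(P).
\]
This is positive unless $m=1$ and $\mathcal M=0$.

Suppose that $m=1$ and $\mathcal M=0$. Then $(M\setminus\{P\},\hat g)$ is Euclidean space. So $M$
is homeomorphic to $S_n$, and its Weyl tensor (its Cotton tensor if $n=3$) vanishes away from $P$,
hence everywhere. By Kuiper's theorem \cite{Kui}, a compact, simply connected, locally conformally
flat manifold is conformally diffeomorphic to $S_n$. This case is excluded by hypothesis.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Inequality \eqref{goal} is trivial if $\mu_G(g)\leq0$. In view of Theorem~\ref{local}, we may
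therefore work under the assumptions of Section~\ref{sec:green}. We estimate the three terms of
\eqref{crit} for small $\rho$.

We have $u_\e^2\leq\e^{n-2}r^{4-2n}$ and $|(u_\e^2)'|\leq2(n-2)\e^{n-2}r^{3-2n}$. By
\eqref{small}, the integrand of $X_\e(\rho)$ is at most $C\e^{n-2}r^{1-n}$ in absolute value.
Together with \eqref{b} and \eqref{meana}, this gives
\begin{equation}\label{inner}
c\limsup_{\e\to0}\e^{2-n}X_\e(\rho)+b(\rho)=-(n-2)\omega_{n-1}\rho^{2-n}+O(\rho).
\end{equation}

To define $\psi$, fix a smooth function $\eta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and
to $0$ on $[2,\infty)$. Let $\chi=\eta(r/\rho)\,r^{2-n}\zeta$ near $P$, transported by $G$ and
extended by zero. Put $\psi=F-\chi$ on $\Omega_\rho$. Near $P$ it is a convex combination of $F$
and $r^{2-n}$, so it is positive, and it equals $\rho^{2-n}$ on $\partial\Omega_\rho$. By
bilinearity,
\[
E_{\Omega_\rho}(\psi)=E_{\Omega_\rho}(F,F-2\chi)+E_{\Omega_\rho}(\chi).
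\]
On $B_{2\rho}\setminus B_\rho$ we have $|\chi|+\rho|\nabla\chi|\leq C\rho^{\tau+2-n}$. Hence
$E_{\Omega_\rho}(\chi)=O(\rho^{2\tau+2-n})=O(\rho^{1/2})$.

For the other term we integrate by parts. Since $L_gF=0$ on $\Omega_\rho$ and $\det g=1$ near $P$,
\[
\frac1mE_{\Omega_\rho}(F,F-2\chi)=-\int_{\partial B_\rho}(F-2\chi)\,g^{ij}\xi_i\,\partial_jF.
\]
On $\partial B_\rho$ we have $F-2\chi=\rho^{2-n}(1-\zeta)$ and
\[
g^{ij}\xi_i\,\partial_jF
=\rho^{1-n}\Bigl[(2-n)\bigl(1+\zeta+a_{ij}\xi_i\xi_j\bigr)+\rho\,\partial_r\zeta
+O(\rho^{2\tau})\Bigr].
\]
In the product, the terms linear in $\zeta$ without a derivative cancel. The term in $a$ is
controlled by \eqref{meana}. We obtain
\begin{equation}\label{outer}
\frac1mE_{\Omega_\rho}(\psi)=(n-2)\omega_{n-1}\rho^{2-n}-\rho^{3-n}\bar\zeta'(\rho)+O(\rho^{1/2}).
\end{equation}

Adding \eqref{inner} and \eqref{outer}, we see that the left side of \eqref{crit} tends to
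$-\kappa$ as $\rho\to0$. By Proposition~\ref{mass} it is negative for small $\rho$, and
Proposition~\ref{criterion} gives \eqref{goal}. \qed

\begin{proof}[Proof of the Corollary]
If every orbit is infinite, the right side of the conjectured inequality is $+\infty$. Otherwise
choose $P$ with $m=\Ca O_G(P)$ minimal. If $G$ fixes no point then $m\geq2$, so the Main Theorem
applies under either hypothesis of the conjecture. Dividing \eqref{goal} by $c$ gives the result,
since $\Lambda/c=n(n-1)\omega_n^{2/n}$.
\end{proof}

\end{document}
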